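# Sparse CDMA at finite spreading degree: exact capacity, error rate, and optimality of belief propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Tse proved Tanaka's formula for sparsely spread binary CDMA when the load is below $\alpha_s\approx1.49$ and the spreading degree tends to infinity. We determine the limiting conditional entropy at every finite degree, for every degree distribution with finite mean, every load and every noise level. The formula holds for all chip channels whose likelihood is log-concave in the superposed signal. For Gaussian noise, outside a countable set of noise levels, we also determine the optimal bit error rate and characterize exactly when belief propagation attains it.

## 1. Previous results and what is new

In the scheme of Montanari and Tse [1], $n$ users send uniform bits $X_i=\pm1$ over $n/\alpha$ chips. Each user draws a degree from a law $\Omega$ with mean $\ell$ and picks that many distinct chips uniformly at random. It transmits on them with independent uniform coefficients $\pm\ell^{-1/2}$. Each chip has Gaussian noise of variance $\sigma^2$.

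Let $z$ be standard normal and $\lambda=\lambda(q)=[\sigma^2+\alpha(1-q)]^{-1}$. Tanaka's functional [2] is
$$h_{RS}(q)=\mathbb E\log 2\cosh(\lambda+\sqrt\lambda z)-\frac{\lambda(1+q)}2-\frac1{2\alpha}\log\Big(1+\frac{\alpha(1-q)}{\sigma^2}\Big).$$
Its stationarity equation is $q=F(q)$, where $F(q)=\mathbb E\tanh^2(\lambda+\sqrt\lambda z)$. By definition, for $\alpha<\alpha_s$ the solution is unique and differentiable in $\sigma^2$.

Theorem 1 of [1] assumes that $\Omega$ is Poisson and $\alpha<\alpha_s$. It states that $\mathbb EH(X|Y)/n$ tends to $\max h_{RS}$ when $n\to\infty$ and then $\ell\to\infty$. Theorem 2 of [1] states that belief propagation (BP) is optimal in the same double limit.

**The limit $\ell\to\infty$ is now understood.** For dense signatures, Korada and Macris [3] proved one inequality in Tanaka's formula at all loads. The formula itself was established in [5, 6, 7]. Together with the sparse–dense equivalence of Korada and Montanari [4], this removes the condition $\alpha<\alpha_s$ from Theorem 1 of [1]. Guo and Wang [8] extended the BP result to other inputs and channels, again for diverging degree.

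**At finite $\ell$ much less was known.** There are non-rigorous replica predictions [9, 10]. Montanari [11] proved that, after a small perturbation and along subsequences, the posterior marginals follow a mixture of density evolution fixed points. That result does not say which fixed points occur.

General entropy formulas for sparse models [12, 13, 14] are conditional on a convexity hypothesis, called POS, which fails in some natural models. To my knowledge it had not been established for CDMA. The theorem for prescribed degrees [13] also requires every factor to have uniform one-bit marginals, which is false for a CDMA chip.

**This paper removes the limit $\ell\to\infty$.**

* Theorem 1 gives the exact entropy at finite degree, with no condition on the load, the noise or the number of fixed points.
* Theorem 2 identifies the correct fixed point and the optimal bit error rate. It gives a necessary and sufficient condition for BP to be optimal.
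* Theorem 3 recovers Tanaka's formula and shows that, for $\alpha<\alpha_s$, BP is exactly optimal at all sufficiently large finite degrees.

The main new ingredient is the concavity statement in Lemma 4. The framework around it follows [12, 13]. It consists of interpolation [15, 16], the Aizenman–Sims–Starr scheme [17], and pinning [11, 18]. We prove the versions we need. The method uses binary inputs and equal amplitudes within each chip.

## 2. Model and results

Logarithms are natural.

### The model

The bits $X_1,\dots,X_n\in\{\pm1\}$ are i.i.d. with mean $b\in(-1,1)$. User $i$ has $d_i\ge0$ *sockets*, and chip $a$ has $k_a\ge1$ *slots*, with $\sum k_a\le\sum d_i$. Slots are attached to sockets by a uniformly random injection. Unused sockets are called *free*. Each slot has an independent sign, equal to $+1$ with a fixed probability $\theta\in[0,1]$. The receiver knows the resulting signed graph $G$.

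Let $S_a$ be the signed sum of the bits at the slots of $a$. The chips independently output $Y_a\sim Q_{k_a}(\cdot\mid S_a)$. We assume:

**(LC)** $Q_k$ has densities with respect to some reference measure such that, for each $y$, the sequence $g_j=Q_k(y\mid 2j-k)$, $0\le j\le k$, is log-concave. That is, $g_j^2\ge g_{j-1}g_{j+1}$ and the support of $g$ is an interval.

This covers Gaussian noise, every additive noise with a log-concave density, and the noiseless channel $Y_a=S_a$.

Each bit may also be observed through a fixed memoryless channel with output $V_i$, which may be trivial. Write $H_G=H(X\mid Y,V)$ for the conditional entropy at fixed $G$.

The degrees satisfy
$$\frac{\#\{i:d_i=d\}}n\to\Omega_d,\qquad \frac1n\sum_i d_i\to\ell=\sum_d d\,\Omega_d\in(0,\infty),$$
$$\frac{\#\{a:k_a=k\}}n\to c_k,\qquad\frac1n\sum_a k_a\to\sum_k kc_k. \tag{1}$$
The scheme of [1] corresponds to $b=0$, $\theta=\frac12$ and $c_k=\alpha^{-1}\mathbb P(\mathrm{Poisson}(\alpha\ell)=k)$.

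### The functional

Let $\mathcal P_b$ be the weakly compact set of probability laws on $[-1,1]$ with mean $b$. A *$\pi$-bit* is a pair $(M,\xi)$ with $M\sim\pi$, $\xi=\pm1$ and $\mathbb E[\xi\mid M]=M$. Let $\pi_\infty\in\mathcal P_b$ be the law supported on $\{\pm1\}$.

Let $j_k(m_1,\dots,m_k)$ be the mutual information between the inputs and the output of a chip, conditional on its random signs, when the inputs are independent with means $m_1,\dots,m_k$. Define the symmetric multilinear form
$$J_k(\pi_1,\dots,\pi_k)=\int j_k\,d\pi_1\cdots d\pi_k .$$
Abbreviate $J_k(\pi)=J_k(\pi,\dots,\pi)$ and $J_k(\nu|\pi)=J_k(\nu,\pi,\dots,\pi)$.

The binary-input channel $U_{k,\pi}$ puts its input in one slot of a degree-$k$ chip and independent $\pi$-bits in the other slots. We call these other bits *leaves*. The channel reveals the signs, the leaves' values of $M$, and the chip output. For a $\nu$-bit $(M,\xi)$ with $\nu\in\mathcal P_b$, the chain rule gives
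$$e_k(\nu,\pi):=I(\xi;U_{k,\pi}(\xi)\mid M)=J_k(\nu|\pi)-J_k(\pi_\infty|\pi).\tag{2}$$

The channel $U_\pi$ outputs $(k,U_{k,\pi})$ with probability $kc_k/\ell$, and nothing with the remaining probability. Let $X_0$ be a bit of mean $b$. Let $\Psi(\pi)$ be its conditional entropy given $V_0$ and $D$ independent observations through $U_\pi$, where $D\sim\Omega$. Set
$$\mathcal B(\pi)=\Psi(\pi)+\sum_k c_k\big[k\,e_k(\pi,\pi)-J_k(\pi)\big].\tag{3}$$

Each bracket is at most $k\log2$ in absolute value. Mutual information across a fixed channel with finite input alphabet is continuous in the input law. Hence $\mathcal B$ is continuous on $\mathcal P_b$.

**Theorem 1.** *Under (LC) and (1),*
$$\frac{H_G}{n}\longrightarrow\max_{\pi\in\mathcal P_b}\mathcal B(\pi)$$
*in probability and in mean. The same holds for the scheme of [1], for every $\Omega$ with finite positive mean, every $\alpha>0$ and every $\sigma\ge0$.*

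If $\Omega$ is unbounded, degrees in the scheme of [1] are capped at the number of chips. The information capacity per user of that scheme is therefore $\log2-\max\mathcal B$.

### Error rates

In the next two theorems $b=0$, $\theta=\frac12$, $V$ is trivial, and $Y_a=\sqrt\gamma\,S_a+W_a$ with standard normal $W_a$. In the notation of [1], $\gamma=1/(\ell\sigma^2)$. We assume $\sum kc_k=\ell$, $\sum k^2c_k<\infty$, and $c_k>0$ for some $k\ge2$. The scheme of [1] satisfies these conditions and is included.

Since the signs are uniform, $\mathcal B(\pi)$ depends only on the symmetrization of $\pi$. We therefore maximize over the set $\mathcal P_s$ of symmetric laws, and write $h(\gamma)=\max\mathcal B$.

Let $\widehat T\pi$ be the law of the posterior mean of $X_0$ given $D$ observations through $U_\pi$. Define the density evolution map $T$ in the same way, using $d-1$ observations with probability $d\Omega_d/\ell$. Both maps are continuous on $\mathcal P_s$. Put
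$$\pi_{BP}=\lim_{t\to\infty}T^t\delta_0,\qquad P_e(\pi)=\frac12\Big(1-\int|m|\,d\widehat T\pi\Big).$$
Standard density evolution, recalled in Section 6, shows that $P_e(\pi_{BP})$ is the bit error rate of BP when first $n$ and then the number of iterations tend to infinity.

**Theorem 2.**

1. *For every $\gamma>0$, each maximizer of $\mathcal B$ in $\mathcal P_s$ is a fixed point of $T$.*
2. *The function $h$ is convex. At every $\gamma>0$ where it is differentiable, the maximizer $\pi_*$ is unique, and the law of $\mathbb E[X_i\mid Y,G]$ for a uniformly random user converges to $\widehat T\pi_*$. In particular, the optimal (symbol MAP) bit error rate converges to $P_e(\pi_*)$.*
3. *At every such $\gamma$, BP attains the optimal bit error rate if and only if $\mathcal B(\pi_{BP})=h(\gamma)$.*

**Theorem 3.** *Consider the scheme of [1] with Poisson $\Omega$. Fix $\alpha,\sigma>0$ and let $q(\pi)=\int m^2d\pi$.*

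1. *As $\ell\to\infty$, $\ \sup_{\pi\in\mathcal P_s}|\mathcal B(\pi)-h_{RS}(q(\pi))|\to0$.*
2. *Suppose that $q=F(q)$ has a unique solution $q_*$ and that $F'(q_*)<1$. This holds whenever $\alpha<\alpha_s$. Then for every $\ell\ge\ell_0(\alpha,\sigma)$, the map $T$ has a unique fixed point, the limiting entropy is $\mathcal B(\pi_{BP})$, and BP attains the optimal bit error rate.*

Part 1 shows that Theorem 1 contains the main theorem of [1] and its known extension to all loads.

## 3. The concavity lemma

**Lemma 4.** *Assume (LC) and $k\ge2$. Let $\delta$ be a finite signed measure on $[-1,1]$ with $\int d\delta=\int m\,d\delta=0$. For all probability laws $\pi_3,\dots,\pi_k$,*
$$J_k(\delta,\delta,\pi_3,\dots,\pi_k)\le0 .$$
*For Gaussian noise, the inequality is strict if $\delta$ is symmetric and nonzero.*

*Proof.* Averaging over the signs replaces each measure by a mixture of itself and its reflection. This preserves the hypotheses, so we may take all signs to be $+1$.

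Take the sum of the $k+1$ output laws as reference measure. It is finite, the densities are bounded by one, and (LC) is unaffected. With $\Lambda(x)=x\log x$,
$$j_k=\int\big[\mathbb E\Lambda(Q_k(y|S))-\Lambda(\mathbb EQ_k(y|S))\big]\,dy .$$
The measure $\delta\otimes\delta$ annihilates every function that is affine in one of its two arguments. This disposes of the first term.

Fix $y$ and $m_3,\dots,m_k$. Write $p(m,m')=\mathbb EQ_k(y|S)$, where $m,m'$ are the means of the first two inputs. It suffices to prove that $\iint\Lambda(p)\,d\delta\,d\delta\ge0$.

For $i=0,1,2$, let $f_i$ be the likelihood of $y$ given that exactly $i$ of the first two inputs equal $+1$. The sequence $f$ is obtained from the sequence in (LC) by $k-2$ operations of the form $\tilde g_j=(1-u)g_j+ug_{j+1}$, with $u\in[0,1]$. Such an operation keeps the support an interval. It preserves log-concavity because
$$\begin{aligned}\tilde g_j^2-\tilde g_{j-1}\tilde g_{j+1}={}&(1-u)^2(g_j^2-g_{j-1}g_{j+1})+u^2(g_{j+1}^2-g_jg_{j+2})\\&+u(1-u)(g_jg_{j+1}-g_{j-1}g_{j+2}),\end{aligned}$$
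and each term is nonnegative. Thus $f_1^2\ge f_0f_2$. For Gaussian noise the same identity gives strict inequality.

Now $p(m,m')=A_0+A_1(m+m')+A_2mm'$, where
$$A_0=\frac{f_0+2f_1+f_2}4,\qquad A_1=\frac{f_2-f_0}4,\qquad A_2=\frac{f_0-2f_1+f_2}4 .$$
Consequently
$$\beta^2:=A_1^2-A_0A_2=\tfrac14(f_1^2-f_0f_2)\ge0 .$$
If $A_0=0$, then $p\equiv0$. Otherwise put $g(m)=(A_0+A_1m)/\sqrt{A_0}\ge0$.

If $\beta=0$, then $p=g(m)g(m')$. So $\Lambda(p)=g(m')\Lambda(g(m))+g(m)\Lambda(g(m'))$, which is annihilated.

If $\beta>0$, then $A_0+A_1m=p(m,0)\ge f_1/2>0$. With $\chi(m)=\beta m/(A_0+A_1m)$ we have
$$p(m,m')=g(m)g(m')\big(1-\chi(m)\chi(m')\big).$$
Since $p(m,m)\ge0$, we have $|\chi|\le1$. Write
$$\Lambda(p)=p\log g(m)+p\log g(m')+g(m)g(m')\Lambda\big(1-\chi(m)\chi(m')\big),$$
and use the expansion $\Lambda(1-x)=-x+\sum_{r\ge2}x^r/(r(r-1))$, which converges uniformly on $[-1,1]$. The first two terms are annihilated. So is the linear term of the expansion, because $g\chi$ is linear. Therefore
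$$\iint\Lambda(p)\,d\delta\,d\delta=\sum_{r\ge2}\frac1{r(r-1)}\Big(\int g\chi^r\,d\delta\Big)^2\ge0 .$$

In the Gaussian case $\beta>0$, so $g>0$ and $\chi$ is injective. The integrals $\int g\chi^rd\delta$ vanish for $r=0,1$. If they also vanish for all $r\ge2$, then $\delta=0$ by the Weierstrass theorem. ∎

It follows that $J_k$ is concave on $\mathcal P_b$. The tangent inequality reads
$$\rho_k(\nu,\pi):=J_k(\pi)+k\big[J_k(\nu|\pi)-J_k(\pi)\big]-J_k(\nu)\ge0\qquad(\nu,\pi\in\mathcal P_b).\tag{4}$$
In the setting of Theorem 2, with $k\ge2$, equality holds only if $\nu$ and $\pi$ have the same symmetrization.

## 4. Reductions and decoupling

Call a sequence of systems *bounded* if all degrees are at most a constant $\Delta$ and $\sum kc_k<\ell$. For some $\kappa>0$ and all large $n$, such a system has at least $\kappa n$ free sockets.

We use two comparisons. Both hold for any channels.

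**(a)** Deleting a chip of degree $k$ increases $H_G$ by an amount in $[0,\log(k+1)]$, because its input sum takes at most $k+1$ values. The remaining injection is uniform.

**(b)** Suppose that all chip degrees are at most $\Delta$ and that a free socket exists. Delete a prescribed socket and move its slot, if any, to a uniformly random free socket. The new injection is uniform. By (a), $H_G$ changes by at most $\log(\Delta+1)$.

**Lemma 5.** *For every $\varepsilon>0$ there is a bounded sequence $G'$, coupled with $G$, such that for any channels and all large $n$,*
$$|H_G-H_{G'}|\le\varepsilon n,\qquad \sup|\mathcal B-\mathcal B'|\le\varepsilon,\qquad\sum_k k|c_k-c_k'|\le\varepsilon .$$

*Proof.* Delete all chips of degree above a large $\Delta_1$, and a small fraction of the chips of each other degree. Then truncate the user degrees at $\Delta\ge\Delta_1$. Choose $\Delta$ so large that a positive fraction of sockets stays free and $\mathbb E(D-\Delta)_+\log(\Delta_1+1)$ is small. The entropy bound follows from (1), (a) and (b).

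The sum in (3) changes by at most $\log2\sum k|c_k-c_k'|$. The change in $\Psi$ is at most $\log2$ times the total variation distance between the two laws of the list consisting of $D$ and the $D$ chip degrees. Both bounds can be made arbitrarily small. ∎

In a bounded system, expose the sockets and signs of the slots one at a time. Swapping two sockets or changing a sign alters $H_G$ by $O(1)$. By Azuma's inequality, $H_G/n$ concentrates around its mean. **It therefore suffices to prove convergence of $\mathbb EH_G/n$ for bounded sequences.**

The scheme of [1] also reduces to this. First let each user choose its chips with replacement. Conditionally on all degrees, this is our model, and (1) holds in probability with the stated $c_k$. Now resample the choices of the users who picked some chip twice. Their expected total degree is at most $n\mathbb E[D\min(1,\alpha D^2/n)]=o(n)$, so $o(n)$ chips are affected. By (a), the bound $\log(1+k)\le\sqrt k$ and Cauchy–Schwarz, the entropy changes by $o(n)$ in probability.

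### Pinning

Fix an integer $L$. Draw $\tau$ uniformly from $\{0,\dots,L-1\}$, and reveal the bits of $\tau$ independent uniformly random users. These *pins* change the entropy by at most $L\log2$. We write $o_*(1)$ for an error $\epsilon_{n,L}$ with $\lim_{L\to\infty}\limsup_{n\to\infty}|\epsilon_{n,L}|=0$. Let $\mu_m$ be the law of a bit with mean $m$.

**Lemma 6.** *Suppose that user degrees are at most $\Delta$. Let $O$ be any observation of $X$. Let $R$ be a set of at least $\kappa n$ sockets that is determined by $O$ and independent of $X$. Let $\mathcal F$ consist of $O$ and the pins.*

*There is an $\mathcal F$-measurable $\nu\in\mathcal P_b$ with the following property. Choose $r$ distinct sockets of $R$ uniformly, and let $\mu$ be the posterior law, given $\mathcal F$, of the bits at the chosen sockets. For every continuous function $\Phi$ of a law on $\{\pm1\}^r$,*
$$\mathbb E\Phi(\mu)=\mathbb E\int\Phi(\mu_{m_1}\otimes\dots\otimes\mu_{m_r})\,d\nu^{\otimes r}+o_*(1).$$
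*The error bound depends only on $n,L,r,\Phi,\Delta,\kappa,b$.*

*Proof.* Let $I_1,I_2,\dots$ be independent uniform users, and put
$$a_t=H(X_{I_{t+1}}\mid O,I_1,\dots,I_{t+1},X_{I_1},\dots,X_{I_t})\in[0,\log2].$$
For $r$ fresh uniform users, consider the relative entropy of their joint posterior given $\mathcal F$ with respect to the product of its marginals. By the chain rule its expectation is
$$\frac1L\sum_{t=0}^{L-1}\sum_{j=0}^{r-1}(a_t-a_{t+j})\le\frac{r^2\log2}L .$$
The owners of $r$ independent uniform sockets of $R$ have density at most $(\Delta/\kappa)^r$ with respect to $r$ uniform users. Requiring the sockets to be distinct costs $O(1/n)$ in total variation. Pinsker's inequality and uniform continuity of $\Phi$ now give the formula, with $\nu$ replaced by the empirical law $\nu^0$ of the posterior means over $R$.

The mean of $\nu^0$ is the conditional expectation of the average bit over $R$. That average has mean $b$ and variance at most $\Delta/(\kappa n)$. Mix $\nu^0$ with $\delta_1$ or $\delta_{-1}$ to make its mean exactly $b$. The expected weight needed is $O(n^{-1/2})$, so the resulting $\nu$ satisfies the same formula. ∎

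## 5. Proof of Theorem 1

We work with a bounded sequence.

### Lower bound

Fix $\pi\in\mathcal P_b$ and number the chips $1,\dots,N$. In *system $t$*, the chips $a\le t$ are observed as usual. For $a>t$, the bit at each slot of $a$ is observed instead through an independent copy of $U_{k_a,\pi}$. Every system includes $V$ and the pins. Let $H_t$ be the expected conditional entropy of $X$ in system $t$.

We have $H_N=\mathbb EH_G+O(L)$. In system $0$ without pins, the users are independent given the graph. The sockets of a given user are attached to degree-$k$ chips with limiting probability $kc_k/\ell$, asymptotically independently. Hence $H_0/n=\Psi(\pi)+o_*(1)$.

Systems $t-1$ and $t$ differ only at chip $t$. Let $O_t$ be their common data, excluding the pins and everything about chip $t$. Let $R$ be the set of sockets unused by the other chips. Given $O_t$, chip $t$ occupies $k=k_t$ distinct uniform sockets of $R$.

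Adding an observation of the bits at these sockets reduces the entropy by a mutual information, which is a continuous function of their posterior law. Apply Lemma 6, and call the resulting measure $\nu_t$. Using (2) and (4), we get, uniformly in $t$,
$$\begin{aligned}H_t-H_{t-1}&=\mathbb E\big[k\,e_k(\nu_t,\pi)-J_k(\nu_t)\big]+o_*(1)\\&=k\,e_k(\pi,\pi)-J_k(\pi)+\mathbb E\rho_k(\nu_t,\pi)+o_*(1).\end{aligned}$$
Summing over $t$ gives
$$\frac{\mathbb EH_G}n=\mathcal B(\pi)+\frac1n\sum_{t=1}^N\mathbb E\rho_{k_t}(\nu_t,\pi)+o_*(1).\tag{5}$$
Since $\rho_k\ge0$, it follows that $\liminf\mathbb EH_G/n\ge\max\mathcal B$.

### Upper bound

Let $\mathcal S_n$ be the system with i.i.d. user degrees of law $\Omega$ and independent numbers $N_k\sim\mathrm{Poisson}(nc_k)$ of degree-$k$ chips. For small $\kappa>0$, the event that fewer than $\kappa n$ sockets would remain free is exponentially unlikely. We define the system arbitrarily on this event and ignore it below.

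By (a) and (b), the expected entropy of $\mathcal S_n$ is $\mathbb EH_G+o(n)$. Let $E_n$ be its expected entropy with pins. We will show that
$$E_{n+1}-E_n\le\max\mathcal B+o_*(1).\tag{6}$$
Summing over $n$ at fixed $L$, and then letting $L\to\infty$, completes the proof.

*The coupling.* Label the users of $\mathcal S_{n+1}$ by $0,\dots,n$, and let $D$ be the degree of user $0$. Split the degree-$k$ chips into $N_k$ *old* chips and $P_k\sim\mathrm{Poisson}(c_k)$ *extra* chips. Let $A_k$ count the old degree-$k$ chips that touch user $0$. Let $G_0$ consist of users $1,\dots,n$ and the old chips that do not touch user $0$.

Condition on the degrees, the chip counts and the slots attached to user $0$. The other slots are then injected uniformly into the sockets of users $1,\dots,n$. So $G_0$ is a uniform configuration with $N_k-A_k$ chips of degree $k$, and both systems can be built from it:

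* $\mathcal S_n$ is obtained by attaching all slots of the chips counted by $A$ to uniformly random free sockets of $G_0$.
* $\mathcal S_{n+1}$ is obtained by adding user $0$ and attaching one slot of each chip counted by $A$ to it. The other slots of these chips, and all slots of the extra chips, go to uniformly random free sockets of $G_0$.

We use the same pins in all three systems. This description fails only if a chip touches user $0$ twice, an extra chip touches user $0$, or a pin falls on user $0$. These events have probability $o(1)$ at fixed $L$. The entropy differences are $O(1+L+\sum P_k)$, so these events contribute $o(1)$.

*Asymptotic independence.* Given $(N_k)$ and the degrees of users $1,\dots,n$, the conditional law of $(D,A,P)$ converges in probability to the following law. The degree $D$ has law $\Omega$, each of the $D$ sockets independently carries a degree-$k$ chip with probability $kc_k/\ell$, and $P$ is independent of both.

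For $c_k>0$, subtracting a fixed integer from $N_k$ changes its law by $o(1)$ in total variation. Hence, at a total variation cost of $o(1)$, we may assume that $G_0$ has the law of the graph of $\mathcal S_n$, and that $(D,A,P)$ is independent of $G_0$ with the limiting law.

*The increments.* Apply Lemma 6 to the data of $G_0$, with $R$ its set of free sockets. Fix $(D,A,P)$. The expected entropy change from $G_0$ to $\mathcal S_n$ is
$$-\mathbb E\sum_kA_kJ_k(\nu)+o_*(1).$$
The change from $G_0$ to $\mathcal S_{n+1}$ is $H(X_0)$ minus the information that the new observations carry about $X_0$ and the bits at the chosen sockets. By Lemma 6 we may treat those bits as independent $\nu$-bits. The chain rule, with $X_0$ first, shows that the expected change is
$$\mathbb E\Big[H\big(X_0\mid V_0,\ A_k\text{ copies of }U_{k,\nu}\text{ for each }k\big)-\sum_kA_kJ_k(\pi_\infty|\nu)-\sum_kP_kJ_k(\nu)\Big]+o_*(1).$$
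Subtract the first expression from the second and average over $(D,A,P)$. Dominated convergence applies to the errors, which are $O(1+\sum P_k)$. Since $\mathbb EA_k=kc_k$ and $\mathbb EP_k=c_k$, equations (2) and (3) give
$$E_{n+1}-E_n=\mathbb E\mathcal B(\nu)+o_*(1).$$
This proves (6), and with it Theorem 1. ∎

## 6. Proof of Theorem 2

We first recall the standard facts about density evolution [21]. Write $\pi\preceq\pi'$ if there is a coupling $M\sim\pi$, $M'\sim\pi'$ with $\mathbb E[M'\mid M]=M$. This says that the first observation of a bit is a degraded version of the second. The order is closed under weak limits, and $T$ preserves it by the tower property.

Thus $T^t\delta_0$ increases to a fixed point $\pi_{BP}$ that lies below every fixed point, and $T^t\pi_\infty$ decreases to a fixed point. The neighborhood of a random user converges to a tree on which BP is exact. So the limiting error rates of successive BP iterations are $P_e(T^t\delta_0)$. Revealing the bits on the boundary of the neighborhood shows that each $P_e(T^t\pi_\infty)$ is an asymptotic lower bound on the optimal error rate.

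### Maximizers are fixed points

Let $\pi\in\mathcal P_s$ and $\delta=T\pi-\pi$. We differentiate $\mathcal B(\pi+t\delta)$ at $t=0$. The expected number of leaves in the definition of $\Psi$ is $\sum k(k-1)c_k<\infty$, which justifies termwise differentiation.

Differentiating $\Psi$ singles out one leaf. Its chip has degree $k$ with weight $k(k-1)c_k$, and the other chips at the root make $X_0$ a $T\pi$-bit. By the chain rule, as in (2), the derivative of $\Psi$ is
$$-\sum_k k(k-1)c_k\,J_k(T\pi-\pi_\infty,\delta,\pi,\dots,\pi).$$
By (2), the derivative of the sum in (3) is
$$\sum_k k(k-1)c_k\,J_k(\pi-\pi_\infty,\delta,\pi,\dots,\pi).$$
The total is $-\sum k(k-1)c_kJ_k(\delta,\delta,\pi,\dots,\pi)$. By Lemma 4 it is positive unless $\delta=0$. This proves part 1.

### Stability of the posterior

We use the I–MMSE identity [19]. If $O$ consists of Gaussian chip outputs and of side information that does not depend on $\gamma$, then
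$$\frac d{d\gamma}H(X\mid O)=-\frac12\,\mathbb E\sum_a\mathrm{Var}(S_a\mid O),\tag{7}$$
and the right side is nondecreasing in $\gamma$. Thus these entropies are convex in $\gamma$, and so is $h$. From now on, fix a point $\gamma$ where $h$ is differentiable.

**Lemma 7.** *Consider a sequence of systems with two observations $O^-$ and $O^+$, where $O^-$ is part of $O^+$. Each consists of the signs and outputs of the same set $\mathcal A$ of $O(n)$ Gaussian chips, and of further data that include the positions of these chips. Assume that $X$ and the further data are jointly independent of those signs and noises, and do not depend on $\gamma$.*

*Suppose that $H(X\mid O^\pm)/n\to h(\gamma')$ whenever the chips in $\mathcal A$ are run at signal-to-noise ratio $\gamma'>0$. At $\gamma'=\gamma$, let $\mu_a^\pm$ be the posterior law of the bits at the slots of $a$, given $O^\pm$ without the signs and output of $a$. Then, for each $k$,*
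$$\frac1n\mathbb E\sum_{a\in\mathcal A:\,k_a=k}\|\mu_a^+-\mu_a^-\|_{TV}\to0 .$$

*Proof.* By convexity, the derivatives at $\gamma$ of both normalized entropies converge to $h'(\gamma)$. By (7) and orthogonality of conditional expectations,
$$\frac1n\mathbb E\sum_{a\in\mathcal A}\big(\mathbb E[S_a\mid O^+]-\mathbb E[S_a\mid O^-]\big)^2\to0 .$$
Let $p_{\mu,s}$ be the output density of a degree-$k$ chip with input law $\mu$ and signs $s$. The term for chip $a$ has the same expectation as $\Phi(\mu_a^+,\mu_a^-)$, where
$$\Phi(\mu,\mu')=2^{-k}\sum_s\int p_{\mu,s}(y)\big(\mathbb E_{\mu,s}[S\mid y]-\mathbb E_{\mu',s}[S\mid y]\big)^2dy .$$
This function is continuous.

Suppose that $\Phi(\mu,\mu')=0$. Since $(\log p_{\mu,s})'(y)=-y+\sqrt\gamma\,\mathbb E_{\mu,s}[S\mid y]$, we get $p_{\mu,s}=p_{\mu',s}$ for every $s$. Gaussian convolution is injective, so $S$ has the same law under $\mu$ and $\mu'$. But $\mathbb P_{\mu,s}(S=k)=\mu(s)$, so $\mu=\mu'$.

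By compactness, for every $\varepsilon>0$ there is a constant $C$ with $\|\mu-\mu'\|_{TV}\le\varepsilon+C\Phi(\mu,\mu')$. The lemma follows. ∎

### Uniqueness of the maximizer

Let $\pi,\pi'\in\mathcal P_s$ be maximizers, and fix $k\ge2$ with $c_k>0$. For each large $j$, take the bounded approximation of Lemma 5 with $\varepsilon=j^{-2}$. Number its chips so that those of degree $k$ come last. Apply (5) to both $\pi$ and $\pi'$, obtaining measures $\nu_t$ and $\nu_t'$.

Choose $L=L_j$ and then $n=n_j\ge jL_j$ sufficiently large. Since $\mathcal B(\pi)=\mathcal B(\pi')=h(\gamma)$, both normalized remainder sums in (5) are then $O(j^{-2})$. Hence some index $t=t_j$ among the last $n/j$ satisfies
$$\mathbb E\rho_k(\nu_t,\pi)+\mathbb E\rho_k(\nu_t',\pi')=O(1/j).$$
By the strict form of (4) and compactness, the symmetrizations of $\nu_t$ and $\nu'_t$ converge in probability to $\pi$ and $\pi'$ as $j\to\infty$.

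Apply Lemma 7 with $\mathcal A=\{1,\dots,t\}$. Let $O^-$ consist of these chips alone. Let $O^+$ be all the data of system $t$ for $\pi$, with the replacement channels frozen at $\gamma$. At every $\gamma'$, both entropies differ from that of the original system by $O(n/j)$, so the hypothesis of the lemma holds.

The degree-$k$ chips in $\mathcal A$ are exchangeable, and their number is of order $n$. Therefore $\mathbb E\|\mu_t^+-\mu_t^-\|_{TV}\to0$.

Now $\mu_t^+$ is exactly the posterior law to which Lemma 6 was applied at step $t$. So the mean of the first bit under $\mu_t^-$ has a symmetrized law converging to $\pi$. The same argument for $\pi'$ involves the same $\mu_t^-$. Hence $\pi=\pi'$.

### The posterior marginals

Let
$$\varphi(x)=\tfrac12\big[\Lambda(1+x)+\Lambda(1-x)\big]=\sum_{r\ge1}\frac{x^{2r}}{2r(2r-1)},$$
so that a bit of mean $x$ has entropy $\log2-\varphi(x)$. Fix $\zeta\in(0,1)$. A binary symmetric channel with crossover probability $(1-\zeta)/2$ gives information $\varphi(\zeta)-\varphi(\zeta m)$ about a bit of mean $m$. Let $i_\zeta(\mu)$ be the integral of this quantity with respect to $\mu(dm)$.

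Observe each bit through this channel independently with probability $\eta$, and let $H_n(\eta)$ be the expected conditional entropy. Theorem 1, with this side channel as $V$, gives
$$\frac{H_n(\eta)}n\to\max_{\pi\in\mathcal P_s}\big[\mathcal B(\pi)-\eta\, i_\zeta(\widehat T\pi)\big].$$
By compactness and uniqueness of $\pi_*$, the right side is $h(\gamma)-\eta\,i_\zeta(\widehat T\pi_*)+o(\eta)$. Let $\eta$ tend to zero slowly with $n$ and apply the mean value theorem. We obtain $\eta_n\to0$ with
$$-H_n'(\eta_n)/n\to i_\zeta(\widehat T\pi_*).$$

Let $\mu_n$ and $\mu_n^+$ be the laws of a random user's posterior mean at rates $0$ and $\eta_n$. The quantity $-H_n'(\eta_n)$ is the sum over users of the information given by that user's side observation, conditional on all other data. Thus
$$-H_n'(\eta_n)/n=i_\zeta(\mu_n^+)+O(\eta_n).$$

Apply Lemma 7 to the observations at rates $0$ and $\eta_n$, whose entropies differ by at most $n\eta_n\log2$. For a user at a slot of chip $a$, Bayes' rule computes the two posterior means from $\mu_a^\pm$ and the signs and output of $a$. Their conditional mean square difference is a continuous function of $(\mu_a^+,\mu_a^-)$ that vanishes on the diagonal.

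By (1), the users that meet a chip of degree above $K$ form a vanishing fraction as $K\to\infty$. The posterior mean of a user that meets no chip changes with probability at most $\eta_n$. So the two posterior means of a random user differ by $o(1)$ in mean square. It follows that $i_\zeta(\mu_n)\to i_\zeta(\widehat T\pi_*)$ for every $\zeta$.

Comparing power series in $\zeta$, every weak limit of $\mu_n$ has the same even moments as $\widehat T\pi_*$. All these laws are symmetric, so $\mu_n\to\widehat T\pi_*$. The optimal error rate is $\frac12(1-\int|m|\,d\mu_n)$. This proves part 2.

### The criterion for BP

If $\mathcal B(\pi_{BP})=h(\gamma)$, then $\pi_{BP}=\pi_*$ by uniqueness, and BP is optimal.

Conversely, suppose that $P_e(\pi_{BP})=P_e(\pi_*)$. If $\Omega$ is supported on $\{0,1\}$, then $T$ is constant and $\pi_{BP}=\pi_*$. Otherwise fix $d\ge2$ with $\Omega_d>0$. Since $\pi_{BP}\preceq\pi_*$, we can couple the leaves so that the BP data are a degraded version of the $\pi_*$ data. Degradation cannot reduce the error at any root degree, so the two errors agree at degree $d$.

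Let $u_j(y_j)$ and $u_j^*(y_j)$ be the half log-likelihood ratios supplied by chip $j$ in the two experiments. For fixed signs and leaf data, $u_j$ is a continuous, strictly monotone bijection of $\mathbb R$. To see this, let $\xi$ be the signed root bit. The sum of the other signed bits has a log-concave law, so $\mathbb P(\xi=1\mid S)$ is nondecreasing in $S$. It equals $0$ at the smallest possible value of $S$ and $1$ at the largest. The claim follows because $y_j$ acts on the posterior of $S$ by the tilt $e^{\sqrt\gamma y_jS}$.

Equality of the errors forces $(\sum_ju_j)(\sum_ju_j^*)\ge0$ almost surely. The outputs have a positive density. So for almost all signs and leaf data, the inequality holds for every $(y_1,\dots,y_d)$. Since $\sum u_j$ changes sign at each of its zeros,
$$\sum_ju_j(y_j)=0\quad\Longrightarrow\quad\sum_ju_j^*(y_j)=0 .$$
Freeze typical signs and leaf data for chips $2,\dots,d$, and freeze $y_3,\dots,y_d$. Solving the first equation for $y_2$ shows that $u_1^*$ is almost surely a deterministic function of $u_1$.

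In the experiment with chip $1$ alone, $\tanh u_1$ is the conditional expectation of $\tanh u_1^*$ given the BP data. Hence $u_1=u_1^*$ almost surely. Therefore $T\pi_{BP}=T\pi_*$, that is, $\pi_{BP}=\pi_*$. This proves part 3. ∎

## 7. Proof of Theorem 3

For Poisson $\Omega$ we have $T=\widehat T$. The root has $\mathrm{Poisson}(\ell)$ chips, each with $\mathrm{Poisson}(\alpha\ell)$ leaves. Put $a=\ell^{-1/2}$ and scale the outputs as $aS+\sigma W$. By symmetry, the signs can be absorbed into the bits.

To prove a uniform limit, it suffices to consider an arbitrary sequence $\ell\to\infty$ and $\pi=\pi_\ell\in\mathcal P_s$ with $q(\pi)\to q$. Write $\lambda=\lambda(q)$.

Take $K\sim\mathrm{Poisson}(\alpha\ell)$ independent $\pi$-bits $(m_j,\xi_j)$, and set
$$A=a\sum_{j\le K}(\xi_j-m_j),\qquad Z=A+\sigma W,\qquad v=a^2\sum_{j\le K}(1-m_j^2).$$
Let $f$ be the density of $Z$ given $K$ and the $m_j$. We have $v\to\alpha(1-q)$ in probability. By the central limit theorem and Gaussian smoothing, $f,f',f''$ converge uniformly, in probability, to the $N(0,1/\lambda)$ density and its derivatives.

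With $w=w(y)=1+|y|+\sqrt v$, we also have
$$|(\log f)'(y)|\le Cw,\qquad|\log f(y)|+|(\log f)''(y)|\le Cw^2.\tag{8}$$
Indeed, conditionally on $K$ and the $m_j$,
$$(\log f)'(y)=\frac{\mathbb E[A-y\mid Z=y]}{\sigma^2},\qquad(\log f)''(y)=\frac{\mathrm{Var}(A\mid Z=y)}{\sigma^4}-\frac1{\sigma^2}.$$
The Gaussian likelihood decreases with $(A-y)^2$, so $\mathbb E[(A-y)^2\mid Z=y]\le v+y^2$. This bounds both derivatives. Jensen's inequality bounds $\log f$ from below, and $f\le C$ bounds it from above.

By Hoeffding's lemma and the Poisson moment generating function, every exponential moment of $w(Z)$ is bounded uniformly in $\ell\ge1$. Together with (8), this gives the uniform integrability needed in all the limits below.

### Part 1

The chip information is a difference of differential entropies, and that of $Z$ is $-\mathbb E\log f(Z)$. Therefore
$$\sum_kc_kJ_k(\pi)\to\frac1{2\alpha}\log\Big(1+\frac{\alpha(1-q)}{\sigma^2}\Big).$$

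Given input $+1$, the half log-likelihood ratio of $U_\pi$ is distributed as $u=\frac12\log[f(Z)/f(Z+2a)]$. We have $u/a-\lambda Z\to0$ in probability and $|u|\le Ca\,w(Z)$. Hence $\ell\,\mathbb Eu^2\to\lambda$ and $\ell\,\mathbb E|u|^3\to0$. Channel symmetry gives $\mathbb E\tanh u=\mathbb E\tanh^2u$, so also $\ell\,\mathbb Eu\to\lambda$.

A sum of $\mathrm{Poisson}(\ell)$ copies of $u$ therefore converges in law to $N(\lambda,\lambda)$. It follows that
$$\Psi(\pi)\to\mathbb E\log2\cosh(\lambda+\sqrt\lambda z)-\lambda,\qquad q(T\pi)\to F(q).\tag{9}$$

Finally, $I(\xi;U_\pi\mid M)=I(\xi;U_\pi)-I(M;U_\pi)$. With $M\sim\pi$ independent of $u$, this gives
$$\sum_kkc_ke_k(\pi,\pi)=\ell\,\mathbb E\big[\varphi(\tanh u)-\varphi(M\tanh u)\big]\to\frac{\lambda(1-q)}2 .$$
Inserting the three limits in (3) yields $\mathcal B(\pi)\to h_{RS}(q)$.

### Part 2

First let $\alpha<\alpha_s$. Since $F(0)>0$ and $F(1)<1$, uniqueness of $q_*$ gives $F'(q_*)\le1$. Differentiate $q_*=F(q_*)$ in $\sigma^2$. Since $\partial F/\partial\sigma^2<0$, we cannot have $F'(q_*)=1$. So the hypothesis of part 2 holds.

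We use the identity $\frac{d}{d\lambda}\mathrm{mmse}=-\mathbb E[\mathrm{Var}(X\mid Y)^2]$ for the scalar Gaussian channel with signal-to-noise ratio $\lambda$ [20]. Since $\lambda'(q)=\alpha\lambda^2$, it gives
$$F'(q)=\alpha\lambda^2\,\mathbb E\big(1-\tanh^2(\lambda+\sqrt\lambda z)\big)^2.\tag{10}$$

Suppose that along some sequence $\ell\to\infty$ there is a fixed point $\pi^+$ different from $\pi^-=\pi_{BP}$. Take a coupling with $\mathbb E[M^+\mid M^-]=M^-$. Then
$$\epsilon:=q(\pi^+)-q(\pi^-)=\mathbb E(M^+-M^-)^2>0 .$$
By (9), both $q(\pi^+)$ and $q(\pi^-)$ tend to $q_*$.

Let $\pi_t=(1-t)\pi^-+t\pi^+$. Differentiating in $t$ singles out one leaf, and the expected number of leaves is $\alpha\ell^2$. Let $\Gamma_t(m)$ be the expected squared posterior mean of the root when that leaf has mean $m$. Taylor's formula and the martingale property give
$$\frac d{dt}q(T\pi_t)=\alpha\ell^2\,\mathbb E\big[\Gamma_t(M^+)-\Gamma_t(M^-)\big]\le\frac{\alpha\ell^2\epsilon}2\sup_m\Gamma_t''(m).\tag{11}$$

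The other chips give the root a posterior mean $R\sim T\pi_t$. The other leaves of the distinguished chip give an independent density $f$ as above, built from $\pi_t$. Thus $\Gamma_t(m)=\mathbb E\int p_1^2/p_0\,dy$, where
$$p_i=\frac14\sum_{x,\xi=\pm1}x^i(1+Rx)(1+m\xi)\,f\big(y-a(x+\xi)\big),\qquad i=0,1 .$$
Both $p_i$ are affine in $m$, so
$$\partial_m^2\frac{p_1^2}{p_0}=\frac{2(p_0\,\partial_mp_1-p_1\,\partial_mp_0)^2}{p_0^3}.$$
Direct expansion gives
$$p_0\,\partial_mp_1-p_1\,\partial_mp_0=\frac{1-R^2}4\,f(y)^2\,(r(y)-1),\qquad r(y)=\frac{f(y-2a)f(y+2a)}{f(y)^2}.$$
Therefore
$$\frac{\ell^2}2\Gamma_t''(m)=\mathbb E\Big[(1-R^2)^2\Big(\frac{r(Z)-1}{4a^2}\Big)^2\Big(\frac{f(Z)}{p_0(Z)}\Big)^3\Big].$$

We have $\log r(y)=4a^2(\log f)''(y')$ for some $y'$ within $2a$ of $y$. Hence $(r(Z)-1)/(4a^2)\to-\lambda(q_*)$ in probability. Moreover, $p_0$ is a convex combination of $f(y)$ and $f(y\pm2a)$. So (8) gives
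$$|r-1|\le Ca^2w^2e^{Caw},\qquad|\log(p_0/f)|\le Caw .$$
These bounds justify the differentiation under the integral and the passage to the limit. By (10), $\frac12\alpha\ell^2\Gamma_t''(m)\to F'(q_*)$, uniformly in $t$ and $m$.

Integrating (11) over $t\in[0,1]$ now gives $\epsilon\le(F'(q_*)+o(1))\,\epsilon$, a contradiction. So $T$ has a unique fixed point for all large $\ell$.

By part 1 of Theorem 2, this fixed point maximizes $\mathcal B$. Both $T^t\delta_0$ and $T^t\pi_\infty$ converge to it. The bounds at the start of Section 6 then show that BP attains the optimal bit error rate. ∎
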